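\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\pf}{\noindent{\bf Proof }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title{\bf All Limit Points of the Smallest Eigenvalues\\ of Regular Graphs with Growing Valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lmin(G)$ denote the smallest adjacency eigenvalue of a graph $G$. Let $\Lambda_d$ be the set of limits of $\lmin$ along growing sequences of connected $d$-regular graphs, and let $\Lambda_\infty$ be the set of limits along sequences of regular graphs whose valencies tend to infinity. Yu found the two largest points of $\Lambda_\infty$ below $-2$. Alon and Wei proved that $\Lambda_d$ contains $[-d,-2\sqrt{d-1}]$, and noted that the remaining limit points are far from understood.

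In this paper we determine $\Lambda_\infty$. Let $\lambda^*=2.0198\ldots$ be Hoffman's constant. A real number $\lambda$ lies in $\Lambda_\infty$ if and only if $\lambda\le -1-\lambda^*$, or $\lambda+1$ is the smallest eigenvalue of a finite signed graph in which each component of the negative subgraph has constant net degree and spans no positive edge. Each such number other than $-1$ lies in $\Lambda_d$ for all large $d$, and every number outside $\Lambda_\infty$ is bounded away from $\Lambda_d$ for large $d$. Moreover, $\Lambda_d$ contains $[-d,-1-\lambda^*]$ for every $d\ge4$, and this constant is best possible. For cubic graphs we show that $\Lambda_3$ contains $[-3,-2.6]$.
\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple. We write $A(G)$ for the adjacency matrix of a graph $G$ and $\lmin(G)$ for its smallest eigenvalue. The study of limit points of graph eigenvalues began with Hoffman \cite{H72}, who found the limit points of spectral radii below $\lambda_0=\sqrt{2+\sqrt5}=2.058\ldots$. The first one above $2$ is
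$$\lambda^*=\beta^{1/2}+\beta^{-1/2}=2.0198\ldots,\qquad\mbox{where $\beta$ is the real root of }\beta^3=\beta+1.$$
Shearer \cite{Sh} showed that every number at least $\lambda_0$ is a limit point of spectral radii. For the smallest eigenvalue, Jiang and Polyanskii \cite{JP} proved that the limit points below $-2$ are exactly the numbers at most $-\lambda^*$.

Large degrees change the picture. As the minimum degree tends to infinity, the largest possible limit of $\lmin$ below $-2$ is $-1-\sqrt2$, by Hoffman \cite{H77}. The next one is $\alpha_1=-2.4812\ldots$, by Woo and Neumaier \cite{WN}. The graphs in these constructions are not regular.

For $d\ge 3$, let $\Lambda_d$ be the set of limits of $\lmin(G_i)$, where the $G_i$ are connected $d$-regular graphs whose orders tend to infinity. Let $\Lambda_\infty$ be the set of limits of $\lmin(G_i)$, where the $G_i$ are regular graphs whose valencies tend to infinity. Yu \cite{Yu} showed that $-1-\sqrt2$ and $\alpha_1$ belong to $\Lambda_\infty$, and disproved a conjecture of Woo and Neumaier along the way. Alon and Wei \cite{AW} answered a question of Sarnak on the second eigenvalue of regular graphs, and obtained the following companion result.

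\medskip
\noindent{\bf Theorem 1.2 of \cite{AW}:} {\it The limit points of $\lmin$ along growing sequences of $d$-regular graphs whose odd girth tends to infinity form the interval $[-d,-2\sqrt{d-1}]$.}

\medskip
They remark, referring to Yu's work, that without the girth condition the set of limit points is ``far from being fully understood''. This leaves two problems.
\begin{description}
\item[Problem 1] Determine $\Lambda_\infty$.
\item[Problem 2] Which numbers larger than $-2\sqrt{d-1}$ belong to $\Lambda_d$?
\end{description}
We solve Problem 1. We also solve Problem 2 for each real number, once $d$ is large enough.

A {\em signed graph} $\Sigma$ is a graph whose edges carry signs $\pm1$. These signs are the nonzero entries of its adjacency matrix $A(\Sigma)$. The {\em net degree} $r(v)$ of a vertex is its row sum in $A(\Sigma)$. The {\em classes} of $\Sigma$ are the vertex sets of the components of the spanning subgraph formed by the negative edges. We call $\Sigma$ {\em admissible} if no positive edge lies inside a class and the net degree is constant on each class. An ordinary graph, with all edges positive, is always admissible. Put
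$$\E=(-\infty,-1-\lambda^*]\ \cup\ \{\lmin(\Sigma)-1\mid \Sigma\mbox{ is admissible}\}.$$
Our main result is the following.

\begin{thm}\label{main}
We have $\Lambda_\infty=\E$. More precisely, the following hold for every real number $\lambda$.
\begin{enumerate}
\item If $\lambda\in\E$ and $\lambda\ne-1$, then $\lambda\in\Lambda_d$ for all sufficiently large $d$.
\item If $\lambda\notin\E$, then there are $\epsilon>0$ and $d_0$ such that $|\lmin(G)-\lambda|\ge\epsilon$ for every regular graph $G$ of valency at least $d_0$.
\end{enumerate}
\end{thm}

The point $-1$ comes from complete graphs. Only signed graphs with $\lmin>-\lambda^*$ matter in the definition of $\E$. Those with $\lmin>-2$ were classified by Greaves et al. \cite{GKMST}. The values in $(-\lambda^*,-2)$ accumulate only at $-\lambda^*$, by \cite{JP}.

For the half-line we do not need $d$ to be large.

\begin{thm}\label{fixed}
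For every $d\ge4$, we have $[-d,-1-\lambda^*]\subseteq\Lambda_d$. The Lebesgue measure of the rest of $\Lambda_d$ tends to $0$ as $d\to\infty$. In particular, $1+\lambda^*=3.0198\ldots$ cannot be replaced by a smaller constant independent of $d$.
\end{thm}

\begin{thm}\label{cubic}
For $d=3$, we have $[-3,-2.6]\subseteq\Lambda_3$.
\end{thm}

These two theorems enlarge the interval of Alon and Wei for every $d\ge3$. We do not determine the whole of $\Lambda_d$ for a fixed $d$.

The top of $\Lambda_\infty$ can be listed explicitly. Let $F_{p,q}$ be the graph formed by two cliques of orders $p+1$ and $q+1$ that share one vertex.

\begin{thm}\label{top}
The points of $\Lambda_\infty$ in $\left(-\frac{3+\sqrt5}{2},-2\right)$ are the numbers $\lmin(F_{p,q})-1$ with $p=1$, $q\ge1$, or with $(p,q)=(2,2),(2,3)$. The four largest are
$$-1-\sqrt2,\qquad \alpha_1,\qquad -2.514\ldots,\qquad -2.534\ldots.$$
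\end{thm}

Section 2 contains the lemmas. We prove Theorem \ref{main} in Section 3, and the other three theorems in Section 4.

\section{Notation and lemmas}
\subsection{Preliminary results}
For a real symmetric matrix $M$, put $\theta(M)=-\lmin(M)$, and let $M[W]$ be the principal submatrix indexed by $W$. By interlacing, $\theta(M[W])\le\theta(M)$. For a graph or signed graph, $\theta$ refers to its adjacency matrix. The indicator vector of a set $P$ is $\one_P$. We use three known results.

\begin{lm}{\em\cite{JP}}\label{JP}
Let $t<\lambda^*$.
\begin{enumerate}
\item There is an integer $N$ such that every signed graph with $\theta>t$ has an induced subgraph of order at most $N$ with $\theta>t$.
\item Only finitely many connected signed graphs satisfy $2<\theta\le t$.
\end{enumerate}
\end{lm}

\begin{lm}{\em\cite{H72,BN}}\label{cycle}
A connected graph that properly contains a cycle has spectral radius greater than $\lambda_0$.
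\end{lm}

\begin{lm}{\em\cite{CGSS,CS}}\label{witt}
An irreducible positive definite integer matrix of order greater than $8$, with diagonal entries in $\{1,2\}$, is the Gram matrix of vectors in some $\mathbb{Z}^m$.
\end{lm}

Lemma \ref{witt} is a form of Witt's theorem. The lattice defined by the matrix is an orthogonal sum of some $\mathbb{Z}^k$ and of root lattices of types $A$, $D$, $E$. Irreducibility leaves one summand, and the rank excludes type $E$.

\subsection{Our approach}
We pass between graphs and signed graphs by adding or subtracting all-one blocks. This idea is due to Hoffman \cite{H73,H77}, and it underlies the Hoffman graphs of \cite{WN}. Our task is to control the degrees in both directions.

A {\em frame} is a signed graph $\Sigma$ with a partition of its vertices into {\em cells}, such that every negative edge and no positive edge lies inside a cell. The {\em graph of the frame} is the graph $G$ with
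\begin{equation}\label{frame}
A(G)=A(\Sigma)-I+\sum_{P}\one_P\one_P^T,
\end{equation}
where the sum is over the cells. From (\ref{frame}) we get
\begin{equation}\label{framebound}
\theta(G)\le\theta(\Sigma)+1,\qquad \deg_G(v)=|P|-1+r(v)\quad\mbox{for }v\in P.
\end{equation}

Given a positive integer $m_P$ for each cell $P$, we {\em multiply} the frame as follows. Take disjoint copies of $\Sigma$ indexed by the group $\prod_P\mathbb{Z}_{m_P}$. For each $P$ and each coset of the factor $\mathbb{Z}_{m_P}$, merge the copies of $P$ indexed by this coset into one cell. The result is a frame, and its graph contains $G$ as an induced subgraph. Yu \cite{Yu} used similar gluings to obtain $-1-\sqrt2$ and $\alpha_1$.

\begin{lm}\label{mult}
If every $m_P$ is at least $2$, then the graph of the multiplied frame has $\theta=\theta(\Sigma)+1$.
\end{lm}
\pf Let $x$ be an eigenvector of $\Sigma$ for $-\theta(\Sigma)$. For each $P$, choose a nonzero function $\chi_P$ on $\mathbb{Z}_{m_P}$ with sum zero. The tensor product of $x$ and all the $\chi_P$ sums to zero on every new cell. By (\ref{frame}), it is an eigenvector for $-\theta(\Sigma)-1$. The opposite inequality is (\ref{framebound}). \epf

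The next lemma goes in the other direction. It is a version of Hoffman's decomposition \cite{H73}, and we include a proof of the form we need.

\begin{lm}\label{decomp}
There are absolute constants $\kappa_0$ and $C_0$ with the following property. Let $\kappa\ge\kappa_0$, and let $G$ be a graph with $\theta(G)\le4$. Then there is a family $\Q$ of vertex sets, each of size at least $\kappa$, such that every clique of order $\kappa$ lies in a member of $\Q$, and the matrix
$$M=A(G)+I-\sum_{Q\in\Q}\one_Q\one_Q^T$$
satisfies $\theta(M[W])\le\theta(G)-1+C_0|W|/\kappa$ for every nonempty vertex set $W$.
\end{lm}
\pf Let $C$ be a clique of order $\kappa$. No vertex $v\notin C$ has both $25$ neighbors and $25$ non-neighbors in $C$. Otherwise, the vector equal to $6$ at $v$, to $-1$ on these neighbors, and to $1$ on these non-neighbors would give the quadratic form of $A(G)+4I$ the value $144-300+150<0$. Let $Q(C)$ consist of $C$ and all other vertices with fewer than $25$ non-neighbors in $C$. Let $\Q$ be the family of distinct sets $Q(C)$.

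Write $A(G)+\theta(G)I$ as the Gram matrix of vectors $\xi_v$, and put $f_C=\frac1\kappa\sum_{v\in C}\xi_v$. Then
\begin{equation}\label{ind}
\langle\xi_v,f_C\rangle=\one_{Q(C)}(v)+O(1/\kappa).
\end{equation}
For two cliques $C,C'$ of order $\kappa$, consider the disjoint sets $U=C'\cap Q(C)$ and $U'=C\setminus Q(C')$. Averaging (\ref{ind}) in two ways gives
$$\langle f_C,f_{C'}\rangle=\frac{|U|}{\kappa}+O(1/\kappa)=1-\frac{|U'|}{\kappa}+O(1/\kappa).$$
Between $U$ and $U'$ there are at most $25|U|$ non-edges and at most $25|U'|$ edges. Hence $|U|\le50$ or $|U'|\le50$. In the second case $\|f_C-f_{C'}\|^2=O(1/\kappa)$, so $Q(C)=Q(C')$ by (\ref{ind}) when $\kappa_0$ is large.

For each $Q\in\Q$, choose a clique $C$ with $Q=Q(C)$ and put $f_Q=f_C$. These vectors are orthonormal up to errors $O(1/\kappa)$ in the inner products. Since $\|\xi_v\|^2\le4$, equation (\ref{ind}) and the Cauchy--Schwarz inequality show that no vertex lies in five members of $\Q$. Thus the Gram matrix of the vectors $\xi_v-\sum_{Q\ni v}f_Q$ differs from $M+(\theta(G)-1)I$ by $O(1/\kappa)$ in each entry. The bound follows. \epf

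\subsection{Branches attached to a path}
To use Lemma \ref{mult} at a fixed valency, we need graphs of small maximum degree with $\theta$ close to a given number $t>2$.

A {\em branch} is a connected rooted graph $(H,v)$ with maximum degree at most $3$ and $\deg(v)\le2$, such that $tI+A(H)$ is positive definite. Its {\em value} is the $(v,v)$ entry $g$ of $(tI+A(H))^{-1}$. We also allow the empty branch, with value $0$. To {\em attach} a branch to a vertex $u$ is to join its root to $u$ by an edge. Eliminating the branch by a Schur complement then subtracts $g$ from the diagonal entry at $u$. So attaching branches of values $g_1,g_2$ to a new root gives a branch of value $1/(t-g_1-g_2)$, provided that $g_1+g_2<t$.

The next two lemmas are in the spirit of Shearer's caterpillars \cite{Sh}. The coordinates $p,q$ that diagonalize the recursion along a path are those of Lan, Lu and Shi \cite{LLS}.

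\begin{lm}\label{chain}
Let $\tau>2$, let $x_1<1<x_2$ be the roots of $x^2-\tau x+1$, and put $\Delta=x_2-x_1$. Suppose that $0=c_0<c_1<\cdots<c_k$ satisfy
$$\tau-2\le c_k<\Delta,\qquad c_{j+1}-c_j\le x_1\ \ (0\le j<k),\qquad 2c_{j+1}-c_j\le\Delta\ \ (1\le j<k).$$
Then there are numbers $\omega_n\in\{c_0,\ldots,c_k\}$ and a bounded positive sequence $\psi_n$, $n\in\mathbb{Z}$, with
$$\psi_{n-1}+\psi_{n+1}=(\tau-\omega_n)\psi_n,\qquad \psi_{1-n}=\psi_n,\qquad x_1<\psi_{n+1}/\psi_n<x_2.$$
\end{lm}
\pf Put $\psi_0=\psi_1=1$. We construct the sequences for $n\ge1$ and extend them by symmetry. Define $p_n,q_n$ by $\psi_n=p_n+q_n$ and $\psi_{n-1}=x_2p_n+x_1q_n$. The recursion becomes
$$p_{n+1}=x_1\left(p_n+\frac{\omega_n\psi_n}{\Delta}\right),\qquad q_{n+1}=x_2\left(q_n-\frac{\omega_n\psi_n}{\Delta}\right).$$
Let $\mu=\frac{\Delta+c_k}{\Delta-c_k}$. The condition $c_k\ge\tau-2$ says that $\mu\ge x_2$. We shall keep
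\begin{equation}\label{inv}
p_n,q_n>0,\qquad q_n/p_n\le\mu,\qquad p_nq_n\le p_1q_1.
\end{equation}
This holds for $n=1$, where $q_1/p_1=x_2$.

Assume (\ref{inv}) for $n$, and put $\sigma=\Delta q_n/\psi_n$. Then $0<2\sigma\le\Delta+c_k$. Take $\omega_n=c_j$, where $j$ is the largest index with $c_j<\sigma$, and put $e=\sigma-c_j$. Then $p_{n+1},q_{n+1}>0$, and
$$p_{n+1}q_{n+1}-p_nq_n=\frac{c_j\psi_n^2}{\Delta^2}(2\sigma-\Delta-c_j),\qquad \frac{q_{n+1}}{p_{n+1}}=\frac{x_2^2e}{\Delta-e}.$$
The first expression vanishes if $j=0$. It is nonpositive if $j\ge1$, because $2\sigma\le\Delta+c_j$ in that case.

It remains to bound the ratio. If $j<k$, then $e\le c_{j+1}-c_j\le\min\{x_1,c_k\}$. Since $x_2^2-1=x_2\Delta$, we get $x_2^2e\le\Delta+e$, and the ratio is at most $\mu$. If $j=k$, then $e\le(\Delta-c_k)/2$, and the ratio is at most $x_2^2/\mu\le\mu$. This proves (\ref{inv}) for all $n\geq 1$.

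By (\ref{inv}), we have $q_n^2\le\mu p_1q_1$. Since $\psi_{n+1}\le x_1\psi_n+q_{n+1}$, the sequence $\psi$ is bounded. Finally, $p_n,q_n>0$ gives $x_1<\psi_{n-1}/\psi_n<x_2$. \epf

Given a branch $B_0$, let $B_{j+1}$ be obtained by attaching two copies of $B_j$ to a new root.

\begin{lm}\label{spine}
Let $2<t<2\sqrt2$, and let $B_0$ be a branch of value $w_0$. Suppose that either $w_0\le\frac{t^2-5}{2t-2}$, or $B_0$ is empty and $t>\lambda_0$. Then there are graphs $H_N$ with $\theta(H_N)\to t$ of the following form: a path on $2N$ vertices, with some $B_j$ attached to each vertex and a further $B_0$ attached to each end.
\end{lm}
\pf Put $\tau=t-w_0$. The inequality $w_0\le\frac{t^2-5}{2t-2}$ implies $w_0<1$, and it is equivalent to $\tau^2-4\ge(1-w_0)^2$. So $\tau>2$ in both cases, and we use the notation of Lemma \ref{chain}.

Let $w_{j+1}=1/(t-2w_j)$. Since $t^2<8$, we have $1/(t-2w)>w$ on $[0,t-2]$. Thus the $w_j$ increase until a first index $k\ge1$ with $w_k\ge t-2$. For $j\le k$, the graph $B_j$ is a branch of value $w_j$. The function $1/(t-2w)$ is convex on $[0,t-2]$, so for $j<k$ we have
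$$w_{j+1}-w_j\le\max\left\{\frac1t,\frac{(3-t)^2}{4-t}\right\}=\frac1t<x_1,\qquad
2w_{j+1}-w_j\le\max\left\{\frac2t,\frac{2}{4-t}-t+2\right\}\le1.$$

Put $c_j=w_j-w_0$. If $w_0\le\frac{t^2-5}{2t-2}$, then $2c_{j+1}-c_j\le1-w_0\le\Delta$ for all $j<k$, which also gives $c_k<\Delta$. Otherwise $w_0=0$ and $\lambda_0<t<\sqrt5$. Then $k=1$ and $c_1=1/t<\sqrt{t^2-4}=\Delta$. In both cases Lemma \ref{chain} applies.

Take the path on $1-N,\ldots,N$. Attach $B_j$ to the vertex $n$ when $\omega_n=c_j$, and attach a further $B_0$ to each end. Eliminate all branches from $tI+A(H_N)$ and change the signs of alternate coordinates. This leaves a tridiagonal matrix $J$ with off-diagonal entries $-1$ and diagonal entries $\tau-\omega_n$, reduced by $w_0$ at both ends.

We have $w_0\le x_1$. This is clear if $w_0=0$, and otherwise it follows from $w_0<1$ and $w_0+1/w_0\ge2\sqrt2-w_0>\tau$. Hence $J\psi$ vanishes except at the two ends, where it equals $\psi_{N+1}-w_0\psi_N>0$. By the Perron--Frobenius theorem, $J$ is positive definite. Therefore
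$$0<t-\theta(H_N)\le\lmin(J)\le\frac{\psi_N\psi_{N+1}}{\psi_1^2+\cdots+\psi_N^2}.$$
The right side tends to $0$, since $\psi$ is bounded and either $\sum\psi_n^2$ diverges or $\psi_n\to0$. \epf

\subsection{Branches built from paths and triangles}
For $t<\lambda_0$ we attach a line graph to a small tree, as Jiang and Polyanskii \cite{JP} did. Their line graphs are paths carrying cliques. Ours contain no clique larger than a triangle, and they branch instead.

\begin{lm}\label{tri}
Let $\lambda^*\le t<\lambda_0$. Then there are connected graphs of maximum degree at most $3$ with $\theta$ arbitrarily close to $t$.
\end{lm}
\pf Let $x_1=(t-\sqrt{t^2-4})/2$. For a branch of value $g<1$, put $h=g/(1-g)$. Define
$$F(s)=\left(t-2+\frac1{1+s}\right)^{-1},\qquad s\ge0.$$
This function is positive, increasing, concave and bounded, and $F'\le(t-1)^{-2}<1$.

We use two operations. Attaching one branch to a new root changes $h$ into $F(h)$. For the second operation, attach two branches to two vertices of a triangle, and take the third vertex as the root. After the two branches are eliminated, the matrix on the triangle is $\mathrm{diag}(t-1,\,t-1-g_1,\,t-1-g_2)$ plus the all-one matrix. The new value therefore satisfies
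$$\frac1g=t-1+\frac1{1+F(h_1)+F(h_2)},\qquad\mbox{that is,}\qquad h=F\bigl(F(h_1)+F(h_2)\bigr).$$
Let $X$ be the closure of the set of all $h$ obtained from the empty branch by these operations, and let $Y=\{0\}\cup F(X)$. Both sets are compact, and $F(Y+Y)\subseteq X$.

Let $a$ and $b$ be the positive fixed points of $F$ and of $s\mapsto F(F(2s))$, respectively. Both lie in $Y$, as limits of iterates of $0$. We have $a=x_1/(1-x_1)$ and $t-2=\frac1{a(a+1)}$, so $a>3$. The inequality $F(F(2a+2))\ge a+1$ simplifies to $a^4-6a^2-6a-3\ge0$, which holds for $a\ge3$. Hence $b\ge a+1$.

We claim that $[a,b]\subseteq Y$. Let $\delta$ be the largest distance from a point of $[a,b]$ to $Y$. The iterates of $0$ under $F$ lie in $Y$ and increase to $a$ in steps less than $1$. So the translates of $[a,b]$ by these iterates and by $b$ cover $[a,2b]$. Thus every point of $[a,2b]$ is within $\delta$ of $Y+Y$. The strict contraction $F\circ F$ maps $[a,2b]$ onto $[a,b]$ and maps $Y+Y$ into $Y$. This forces $\delta=0$.

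It follows that $X\supseteq[a,h^*]$, where $h^*=F(2b)$ is the positive fixed point of $h\mapsto F(2F(h))$. Therefore branch values are dense in $[x_1,\gamma]$, where $\gamma=h^*/(1+h^*)$. One checks that $F(2F(10))>10$ at $t=2.038$, and that $F(2F(6.5))>6.5$ at $t=2.06$. Since $F$ decreases in $t$, we get
\begin{equation}\label{gamma}
\gamma>0.866\ \mbox{ for } t<\lambda_0,\qquad \gamma>0.909\ \mbox{ for }t\le2.038.
\end{equation}

Let $\pi_k$ be the value of a path on $k$ vertices rooted at an end, so that $\pi_0=0$ and $\pi_{k+1}=1/(t-\pi_k)$. Then $\pi_k$ increases to $x_1$. The differences $\pi_{k+1}-\pi_k=\pi_{k+1}\pi_k(\pi_k-\pi_{k-1})$ decrease in both $k$ and $t$. Put $z_k=t-1/t-\pi_k$, which increases in $t$. The condition $t\ge\lambda^*$ is equivalent to $z_2\ge x_1$, and $t<\lambda_0$ is equivalent to $\lim z_k<x_1$. So there is a largest $k\ge2$ with $z_k\ge x_1$. At $t=2.038$ we have, to four decimals,
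$$x_1=0.8231,\qquad z_2=0.9010,\qquad z_3=0.8288,\qquad \pi_4-\pi_3=0.0393.$$
If $t\le2.038$, then $z_k\le z_2<0.902$. If $t>2.038$, then $k\ge3$ and $z_k<x_1+\pi_4-\pi_3<0.863$. By (\ref{gamma}), we have $z_k\in[x_1,\gamma]$ in both cases.

Now attach three branches to one vertex $u$: a single vertex, a path on $k$ vertices, and a branch whose value $g$ is close to $z_k$. Call the graph $H$. The Schur complement of $tI+A(H)$ at $u$ is $z_k-g$. Adding $g-z_k$ to the diagonal entry at $u$ makes this matrix positive semidefinite and singular. Hence $|\theta(H)-t|\le|z_k-g|$. \epf

\begin{cor}\label{dense}
Let $D\ge3$. Every $t\in[\lambda^*,D]$ is a limit of numbers $\theta(H)$, where $H$ is connected and has maximum degree at most $D$.
\end{cor}
\pf For $D=3$, combine Lemma \ref{tri}, Lemma \ref{spine} with $B_0$ empty, and the theorem of Alon and Wei for $[2\sqrt2,3]$. Now use induction on $D$. The Cartesian product with $K_2$ raises both the maximum degree and $\theta$ by $1$. This covers everything except $(3,1+\lambda^*)$ in the step from $3$ to $4$. For that interval, attach a leaf to every vertex. This changes $\theta$ into $(\theta+\sqrt{\theta^2+4})/2$, and the image of $[2.5,3]$ contains $[3,3.3]$. \epf

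\section{Proof of Theorem \ref{main}}
In Part 1 we construct the regular graphs required by item 1. In Part 2 we show that $\Lambda_\infty\subseteq\E$, which is equivalent to item 2.

\subsection{Part 1}
We begin with the half-line.

\begin{thm}\label{half}
If $d\ge4$, then $[-d,-1-\lambda^*]\subseteq\Lambda_d$.
\end{thm}
\pf Let $H$ be a connected graph of maximum degree at most $d-1$. Regard it as a frame whose cells are single vertices, and multiply it with $m_{\{v\}}=d+1-\deg_H(v)\ge2$. By (\ref{framebound}) and Lemma \ref{mult}, we obtain a connected $d$-regular graph with $\theta=\theta(H)+1$. By Corollary \ref{dense}, the smallest eigenvalues of these graphs are dense in $[-d,-1-\lambda^*]$. There are only finitely many graphs of each order, so every point of this interval lies in $\Lambda_d$. \epf

The remaining points of $\E\setminus\{-1\}$ are attained exactly.

\begin{thm}\label{exact}
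Let $\Sigma$ be admissible, with $1\le\theta(\Sigma)<\lambda^*$. For every sufficiently large $d$, there are arbitrarily large connected $d$-regular graphs with $\theta=\theta(\Sigma)+1$.
\end{thm}
\pf We may assume that $\Sigma$ is connected. If it has only one class, then it is a regular graph with all edges negative, so $\theta(\Sigma)$ is $1$ or $2$. In that case we replace it by the positive $K_2$ or $C_4$. So we may assume that there are at least two classes. Every class then contains an end of a positive edge.

Let $P$ be a class of net degree $r<0$, and let $uw$ be a positive edge with $u\in P$. If $r\le-2$, then the negative edges on $P$ form a connected graph of minimum degree at least $2$, in which $u$ has degree at least $3$. Its spectral radius is at most $\theta(\Sigma)<\lambda_0$, contrary to Lemma \ref{cycle}. Hence $r=-1$, and $u$ has two negative neighbors $u',u''$. The entry of $A(\Sigma)$ at $u'u''$ is nonpositive, and those at $u'w$ and $u''w$ are nonnegative. The vector $(\sqrt3,1,1,-1)$ on $(u,u',u'',w)$ now shows that $\theta(\Sigma)\ge\sqrt3$. Thus all net degrees are at least $-1$, and $-1$ occurs only if $\theta(\Sigma)\ge\sqrt3$.

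We build a frame in three steps.
\begin{description}
\item[Step 1.] Take the classes of $\Sigma$ as cells, and multiply with all $m_P=2$. By Lemma \ref{mult}, the graph $G_1$ of this frame has $\theta(G_1)=\theta(\Sigma)+1$.
\item[Step 2.] Enlarge each cell of net degree $r$ to size $d+1-r$ by adding new components to the signed graph. If $r\ge0$, add positive copies of $K_{r+1}$, and put one vertex of each into the cell. If $r=-1$, add negative copies of $K_2$, and put both vertices of each into the cell. In the latter case, if parity requires it, also add one $K_{1,3}$ with exactly two negative edges, and put its three vertices of net degree $-1$ into the cell. Every other new vertex becomes a cell by itself.
\item[Step 3.] Multiply with $m_P=1$ for the enlarged cells, and with $m_{\{v\}}=d+1-r(v)$ for the new one-vertex cells.
\end{description}
By (\ref{framebound}), the graph $G$ of the final frame is $d$-regular. Each added component has $\theta\le\theta(\Sigma)$, and $G_1$ is an induced subgraph of $G$. So $\theta(G)=\theta(\Sigma)+1$.

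Consider the incidence graph between the cells and the components of the final signed graph. It is connected by construction. It contains a cycle, because Step 1 doubled along two different classes. Choose a component $C$ and a cell $P$ that are adjacent on this cycle. Take $N$ copies of the frame, and move the set $C\cap P$ of copy $i$ into the cell $P$ of copy $i+1$, with indices modulo $N$.

The new frame has a connected incidence graph. Each of its cells is a union of at least two classes, and so induces a connected subgraph of the graph of the frame. Hence this graph is connected. It is an $N$-fold cover of $G$, so it is $d$-regular and has the eigenvalue $-\theta(\Sigma)-1$. By (\ref{framebound}), this is its smallest eigenvalue. \epf

Theorems \ref{half} and \ref{exact} give item 1.

\subsection{Part 2}
Let $G_i$ be regular graphs with valencies $d_i\to\infty$ and $\theta(G_i)\to1+t$, where $0\le t<\lambda^*$. We must find an admissible signed graph with $\theta=t$. The graphs $K_1,K_2,C_4$ serve for $t=0,1,2$, so we assume that $t$ is not an integer. We drop the index $i$ and pass to subsequences freely. ``Bounded'' means bounded independently of $i$.

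Since $\theta(G)\le4$, the graph $G$ has no induced $K_{1,17}$. By Ramsey's theorem, we can choose $\kappa\to\infty$ so that every vertex lies in a clique of order $\kappa$. Let $\Q$ and $M$ be given by Lemma \ref{decomp}. Every vertex lies in a member of $\Q$, so $M_{vv}\le0$. We call $v$ {\em plain} if it lies in exactly one member, that is, if $M_{vv}=0$. For distinct vertices $u,v$ we have $M_{uv}\le 1$, and
\begin{equation}\label{signs}
M_{uv}<0\ \Longrightarrow\ u,v\mbox{ lie in a common member of }\Q\ \Longrightarrow\ M_{uv}\le0.
\end{equation}
Regularity enters through the row sums:
\begin{equation}\label{rows}
d+1=(M\one)_v+\sum_{Q\ni v}|Q|\qquad\mbox{for every vertex }v.
\end{equation}

Let $T$ be an irreducible diagonal block of $M$ with $\theta(T)=\theta(M)$. The matrix $A(G)+I-M$ is positive semidefinite. Together with Lemma \ref{decomp}, this gives
\begin{equation}\label{local}
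\theta(T)\ge t-o(1),\qquad \theta(T[W])\le t+o(1)\quad\mbox{uniformly for $W$ of bounded size.}
\end{equation}
As $t$ is not an integer, $T$ has order at least $2$. A diagonal entry at most $-2$ would give a principal submatrix of order $2$ with $\theta\ge1+\sqrt2$. An off-diagonal entry at most $-2$ would join two vertices that are not plain, and would give such a submatrix with $\theta\ge3$. Both contradict (\ref{local}). Therefore
$$T=A(\Sigma)-E,$$
where $\Sigma$ is a signed graph and $E$ is a diagonal $(0,1)$-matrix.

For any matrix of this form, we define its {\em double} to be the signed graph with adjacency matrix
$$\begin{pmatrix}A(\Sigma)&E\\ E&A(\Sigma)\end{pmatrix}.$$
Its eigenvalues are those of $A(\Sigma)-E$ and $A(\Sigma)+E$, so doubling preserves $\theta$. An induced subgraph of order $N$ in the double of $T$ lies in the double of some $T[W]$ with $|W|\le N$. Apply item 1 of Lemma \ref{JP} with any number in $(t,\lambda^*)$. With (\ref{local}), we obtain
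\begin{equation}\label{conv}
\theta(T)\to t.
\end{equation}

\medskip
\noindent{\bf Case 1.} $t>2$.

We first show that $E=0$ for large $i$. Fix $i$ with $2<\theta(T)<\lambda^*$, and suppose that $T_{vv}=-1$. Define $T_\ell$ by changing this entry to $0$ and attaching to $v$ a positive path on $\ell$ new vertices. The last new vertex has diagonal entry $-1$, and the others have diagonal entry $0$.

For $s\ge2$, eliminate this path from $sI+T_\ell$, starting at its far end. All pivots are at least $1$, and all equal $1$ when $s=2$. So the Schur complement is $sI+T$ plus a nonnegative number at $(v,v)$, and this number is $0$ when $s=2$. Taking $s=2$ and $s=\theta(T)$ gives $2<\theta(T_\ell)\le\theta(T)$. The doubles of the matrices $T_\ell$ are connected and arbitrarily large. This contradicts item 2 of Lemma \ref{JP}.

Hence $T=A(\Sigma)$ and all its vertices are plain. By (\ref{signs}), each class of $\Sigma$ lies in one member of $\Q$ and spans no positive edge. By (\ref{rows}), the net degree is constant on it. Thus $\Sigma$ is admissible. Item 2 of Lemma \ref{JP} leaves finitely many choices for $\Sigma$, so (\ref{conv}) gives $\theta(\Sigma)=t$ for large $i$.

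\medskip
\noindent{\bf Case 2.} $t<2$.

Here the order of $T$ need not be bounded, and we first reduce to a block $L$ of bounded order. If $T$ has bounded order, put $L=T$ and $y=0$.

Suppose that the order of $T$ tends to infinity. Put $\eta=2-\theta(T)$, so that $\eta\to2-t>0$. By Lemma \ref{witt}, $T+2I$ is the Gram matrix of linearly independent vectors $b_v$ of the form $\pm e_a$ or $\pm e_a\pm e_{a'}$, where the $e_a$ are standard basis vectors. Regard the $b_v$ as half-edges and edges of a connected multigraph $R$ on the coordinates that occur. Two coordinates are joined by at most two edges, and two parallel edges are orthogonal vectors.

Let $n_a$ be the degree of $a$ in $R$, and let $y^a$ be the vector with entries $y^a_v=\langle b_v,e_a\rangle$. Then
$$\left\|\frac{y^a}{n_a}\right\|=\frac{1}{\sqrt{n_a}},\qquad \left\|\sum_v\frac{y^a_v}{n_a}b_v-e_a\right\|\le \frac{1}{\sqrt{n_a}}.$$
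Every real vector $c$ satisfies $\|\sum c_vb_v\|\ge\sqrt\eta\,\|c\|$. Apply this to $c-\sum_a\sigma_ay^a/n_a$, where the $\sigma_a$ are real numbers. Since $1+\sqrt\eta<3$, we get
\begin{equation}\label{key}
\Bigl\|\sum_vc_vb_v-\sum_a\sigma_ae_a\Bigr\|\ge\sqrt\eta\,\|c\|-3\sum_a\frac{|\sigma_a|}{\sqrt{n_a}}.
\end{equation}

The edges of a path from $a$ to $a'$ in $R$, with suitable signs, sum to $\pm e_a\pm e_{a'}$. Hence every path has length at most $2/\eta$, and the maximum degree of $R$ tends to infinity. From now on, let $a$ have maximum degree. For $a'\ne a$, apply (\ref{key}) to a path from $a$ to $a'$, with $\sigma_a,\sigma_{a'}=\pm1$ chosen so that the left side vanishes. This gives $n_{a'}\le36/\eta$.

Put $y=y^a$. The matrix $T-yy^T+2I$ is the Gram matrix of the $b_v$ with the coordinate $a$ deleted. Path lengths and degrees away from $a$ are bounded, so the irreducible blocks of $T-yy^T$ have bounded order. Let $L$ be a block with the largest $\theta$. Then $\theta(L)\ge\theta(T)$. Conversely, let $c$ be a unit eigenvector for $\lmin(L)$. Apply (\ref{key}) with $\sigma_a=y^Tc$, which is bounded, and with all other $\sigma_{a'}=0$. We get $\sqrt{2-\theta(L)}\ge\sqrt\eta-o(1)$.

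So $\theta(L)\to t$ in both situations. The integer matrix $L$ has bounded order and bounded entries. We may therefore assume that it does not depend on $i$, and then $\theta(L)=t$. Since $L+2I$ is positive definite, the diagonal entries of $L$ are $0$ or $-1$, and its other entries are $0$ or $\pm1$. For the same reason, $L_{uv}=0$ whenever $u\ne v$ and $L_{uu}=L_{vv}=-1$. For a vertex $v$ of $L$, equation (\ref{rows}) reads
\begin{equation}\label{rows2}
d+1=(L\one)_v+y_v\,(y^T\one)+\sum_{Q\ni v}|Q|.
\end{equation}

We claim that $L_{uv}=-1$ with $u\ne v$ implies $L_{uu}=L_{vv}=0$. We may assume that $L_{uu}=0$. Then $u$ is plain, $y_u=0$, and $M_{uv}=-1$. By (\ref{signs}), the unique member $Q$ of $\Q$ containing $u$ also contains $v$. If $L_{vv}=-1$, there are two possibilities.
\begin{description}
\item[(a)] We have $y_v=0$, and $v$ lies in exactly one more member $Q'$ of $\Q$. Comparing (\ref{rows2}) at $u$ and $v$ gives $|Q'|=(L\one)_u-(L\one)_v$. The right side is bounded, whereas $|Q'|\ge\kappa\to\infty$.
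\item[(b)] We have $y_v=\pm1$, and $v$ is plain. The same comparison shows that $y^T\one$ is bounded. Since $n_a\to\infty$, there are at least four vertices $w$ of $T$ with $y_w=-y_v$. At most one of the vectors $b_w$ is an edge parallel to $b_v$, so three of these vertices satisfy $M_{vw}=-1$. By (\ref{signs}), all three lie in $Q$. Two of them, say $w$ and $w'$, do not give parallel edges, so $M_{ww'}=1$. This contradicts (\ref{signs}).
\end{description}
The claim follows.

Finally, consider a class of size at least $2$ in the double of $L$. It lies in one copy of the vertex set of $L$. By the claim, its vertices are plain and have $y_v=0$, and their net degrees are their row sums in $L$. By (\ref{signs}), the class lies in one member of $\Q$ and spans no positive edge. By (\ref{rows2}), the net degree is constant on it. Hence the double of $L$ is admissible, and it has $\theta=t$. This proves Theorem \ref{main}. \epf

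\section{Proofs of Theorems \ref{fixed}, \ref{cubic} and \ref{top}}
\subsection{$d\ge4$}
\noindent{\bf Proof of Theorem \ref{fixed}.} The inclusion is Theorem \ref{half}. The rest of $\Lambda_d$ lies in $Z=[-1-\lambda^*,-1]$. The set $\E\cap Z$ is countable, so it lies in an open set $U$ of arbitrarily small measure. By item 2 of Theorem \ref{main}, each point of $Z\setminus U$ has a neighborhood that misses $\Lambda_d$ for all large $d$. Since $Z\setminus U$ is compact, we have $\Lambda_d\cap Z\subseteq U$ for all large $d$. \epf

\subsection{$d=3$}
\noindent{\bf Proof of Theorem \ref{cubic}.} By the theorem of Alon and Wei, it suffices to show that $-t\in\Lambda_3$ for $2.6\le t<2\sqrt2$. Let $B_0$ be the graph with root $v$ and six further vertices $u_i,u_i',u_i''$, where $i=1,2$. Its edges are
$$u_1u_2,\qquad u_1''u_2'',\qquad vu_i,\qquad u_iu_i',\qquad u_i'u_j''\qquad(i,j=1,2).$$
The root has degree $2$, and every other vertex has degree $3$.

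On vectors that vanish at $v$ and sum to zero on each of the three pairs, $tI+A(B_0)$ acts by the positive definite blocks $(t-1)$ and $\left(\begin{smallmatrix}t-1&1\\1&t\end{smallmatrix}\right)$. On vectors that are constant on each pair, elimination gives the pivots
$$s_1=t+1,\qquad s_2=t-\frac4{s_1},\qquad s_3=t+1-\frac1{s_2},\qquad s_4=t-\frac2{s_3}.$$
For $t\ge2.6$ these are positive and increasing in $t$, and $s_4>1.9$. Thus $B_0$ is a branch of value
$$w_0=\frac1{s_4}<0.55\le\frac{t^2-5}{2t-2}.$$
The graphs $H_N$ given by Lemma \ref{spine} are connected and cubic, and $\lmin(H_N)\to-t$. \epf

\subsection{The largest limit points}
Signed graphs in this range were studied by Munemasa, Sano and Taniguchi \cite{MST}. We need only their smallest eigenvalues, for which there is a short direct argument.

\medskip
\noindent{\bf Proof of Theorem \ref{top}.} Let $\varphi=(1+\sqrt5)/2$. Every $F_{p,q}$ is admissible. By Theorem \ref{main}, it suffices to show that the values of $\theta$ in $(1,\varphi)$ taken by connected signed graphs are exactly those of the listed graphs.

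Let $\Sigma$ be connected, with $1<\theta(\Sigma)<\varphi$. Recall that switching, which is conjugation of $A(\Sigma)$ by a diagonal $\pm1$ matrix, preserves the eigenvalues. By interlacing, the underlying graph has no induced path on four vertices and no induced $K_{1,3}$. Also, every triangle has sign product $+1$, and every induced $4$-cycle has sign product $-1$. A connected graph with no induced path on four vertices has a disconnected complement. So the underlying graph is a join of at least two factors, each a single vertex or a disconnected graph. As there is no induced $K_{1,3}$, each disconnected factor is a union of two cliques. For $t>1$, put $f(m)=m/(m+t-1)$.

\medskip
\noindent{\bf Case 1.} Some vertex is adjacent to all the others.

Switch so that its edges are positive. Then all edges are positive, and there is no induced $4$-cycle. Since $\theta(\Sigma)>1$, exactly one factor is disconnected. Thus $\Sigma$ is the join of $K_s$ and $K_p\cup K_q$ for some $s$ and $p\le q$. The eigenvalue equations show that $\theta(\Sigma)$ is the root $t>1$ of
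\begin{equation}\label{spq}
f(s)\bigl(f(p)+f(q)\bigr)=1.
\end{equation}
The left side decreases in $t$ and increases in $s,p,q$. Evaluating it at $t=\varphi$, we find that $\theta(\Sigma)<\varphi$ exactly when $(s;p,q)$ is $(1;1,q)$, $(1;2,2)$, $(1;2,3)$ or $(2;1,1)$. The last triple gives the same equation as $(1;2,2)$.

\medskip
\noindent{\bf Case 2.} No vertex is adjacent to all the others.

With three factors, some induced $4$-cycle would have a common neighbor, and hence sign product $+1$. So the underlying graph is the join of $K_p\cup K_q$ and $K_r\cup K_s$. Apply Case 1 after deleting any one of the four cliques. Up to symmetry, we get $r=s=1$ and $p,q\le2$. Call the two single vertices $u$ and $u'$. After switching, the negative edges are exactly those from $u'$ to $K_q$. The vector $e_u+e_{u'}$ then interacts only with $K_p$, and $e_u-e_{u'}$ only with $K_q$. So $\theta(\Sigma)$ solves (\ref{spq}) for $(1;p,p)$ or $(1;q,q)$, and no new value appears.

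\medskip
The four smallest roots of (\ref{spq}) in our list come from $(1;1,q)$ with $q=1,2,3,4$. They give the four numbers in the theorem. \epf

\end{document}
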